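\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Examples}

\begin{document}

\title{Two norm equations and the local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be $\C((t))(x)$, $\C((s,t))$, or $\Q_p(x)$ with $p$ odd. Using higher
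reciprocity laws, Colliot-Th\'el\`ene, Parimala and Suresh proved that a torsor
under a connected linear $K$-group can have points at every discrete valuation
of $K$ and yet have no $K$-point. We give a short elementary proof, based on one
explicit pair of norm equations. Hensel's lemma supplies the local points, and a
parity count in a single regular local ring excludes the global ones. The proof
applies in all the ``semi-global'' and ``local'' situations of residue
characteristic different from $2$. It yields at once a torus, a finite Galois
module and a semisimple group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The setting}\label{setting}

Let $R$ be an excellent henselian local domain, with maximal ideal $\m$ and
residue field $k$ of characteristic different from $2$. Let $K$ be the function
field of a regular integral two-dimensional scheme $\X$, projective and
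surjective over $\Spec R$. As in \cite{CTPS}, two situations are considered.

\smallskip
(a) The \emph{semi-global} case: $R$ is a discrete valuation ring, and $\X$ is a
relative curve with smooth, geometrically integral generic fibre.

(b) The \emph{local} case: $\dim R=2$ and $K=\Frac R$.

\smallskip
Write $\Omega$ for the set of all discrete valuations of $K$, and $K_v$ for the
henselization of $K$ at $v\in\Omega$. The analogy with number fields suggests
two questions.

\smallskip
(1) If $G$ is a connected linear $K$-group, is the kernel of
$H^1(K,G)\to\prod_{v\in\Omega}H^1(K_v,G)$ trivial?

(2) If $\mu$ is a finite Galois module, is
$H^2(K,\mu)\to\prod_{v\in\Omega}H^2(K_v,\mu)$ injective?

\smallskip
For $k$ algebraically closed of characteristic zero and $R$ complete, the answer
to (1) is positive when $G$ is $K$-rational \cite{CTGP,BK,HHK}.
Colliot-Th\'el\`ene, Parimala and Suresh \cite[\S5]{CTPS} showed that in general
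both answers are negative, and that (1) fails for tori and for semisimple groups.
Their examples exist in both cases with $k$ algebraically closed, and in case (a)
with $k$ finite. They start from an equation
\begin{equation}\label{three}
(X_1^2-aY_1^2)(X_2^2-bY_2^2)(X_3^2-abY_3^2)=c
\end{equation}
on a model whose special fibre contains a triangle. They evaluate a Brauer class
on its local points and find an obstruction in the Bloch--Ogus--Kato complex.
The local points come from Tsen's theorem and from divisors in general position,
with a further argument when $k$ is finite. The fields $\C((t))(x)$, $\C((s,t))$
and $\Q_p(x)$ are reached by Weil restriction from covers that carry a triangle.

Further examples have been found since. Mishra \cite{M1} gives some for norm and
multinorm tori. In \cite{Six1,Six2}, patching and $R$-equivalence give examples
in case (a) with reductive groups defined over $R$, some of them simply
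connected. These need a residue field that is not algebraically closed. They also
show that a loop in the special fibre is not always necessary
\cite[\S8]{Six1}. For $k$ algebraically closed of characteristic zero, the
duality theorems of \cite{CTH,Iz} describe the obstruction for all tori.

\subsection{The results of this paper}

We give an elementary proof of the theorem of Colliot-Th\'el\`ene, Parimala and
Suresh, in the following stronger form (Theorem~\ref{main}).

\smallskip
\emph{Over every field $K$ as in \S\ref{setting}, question \emph{(1)} has a
negative answer for a torus and for a connected semisimple group, and question
\emph{(2)} has a negative answer for a module killed by $2$.}
\smallskip

Nothing is assumed about the special fibre, and nothing about $k$ except its
characteristic. Over $\C((t))(x)$, the torsor under the torus is
\begin{equation}\label{concrete}
(X_1^2+xY_1^2)\Bigl(X_2^2+\frac tx\,Y_2^2\Bigr)=X_3^2+tY_3^2
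=(1+x)X_4^2+t\Bigl(1+\frac tx\Bigr)Y_4^2\neq0 .
\end{equation}
The same equations serve over $\Q_p(x)$ with $t=p$, and over $\C((s,t))$ with
$x=s/t$.

At each valuation one of $1+x$ and $1+t/x$ is a square, and then
\eqref{concrete} has an obvious solution. Suppose there were a solution in $K$,
and let $f$ be the common value. Put $y=t/x$. The first equation forces the orders
of $f$ along $x=0$ and along $y=0$ to have the same parity. The second forces one
to be even and the other odd. This second equation is the new ingredient, and it
takes the place of the triangle. A single product of quadratic norms could not
work over $\C((t))(x)$, by \cite[Cor.~6.2]{CTPS} and its generalization in
\cite{M2}.

The complete proof is in \S\S\ref{equations}--\ref{failure}. Besides Hensel's
lemma it uses only basic commutative algebra. Hilbert's Theorem~90 then gives the
finite module and the semisimple group.

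Several ideas are borrowed. The first equation is a form of \eqref{three},
studied in \cite{CT,CTPS}, and Lemma~\ref{parity} is an elementary counterpart of
the reciprocity computation in \cite[\S4.3]{CTPS}. Arranging that one of a few
given elements is a square at each place is the device behind the classical
example $\Q(\sqrt{13},\sqrt{17})$ of \cite[Exercise~5]{CF}. The passage to a
semisimple group is an explicit instance of Serre's construction
\cite[III.4.7]{Se}, which \cite{CTPS} also uses.

Section~\ref{complements} is not needed for the theorem. It gives short proofs of
two results of \cite{CTPS} about equation \eqref{three} itself: the triangle
example, and the theorem that reciprocity is the only obstruction.

\medskip
Discrete valuations have value group $\Z$. The residue field of $v$ is
$\kappa(v)$. A prime element $\pi$ of a factorial ring defines a valuation
$v_\pi$ with residue field $\kappa(\pi)$. A class that is trivial over $K_v$ is
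also trivial over the completion at $v$.

\section{The equations and the associated groups}\label{equations}

In this section $K$ is any field of characteristic different from $2$. Given
$x,y,u,w\in K^\times$, let $E$ be the $K$-variety
\begin{equation}\label{E}
(X_1^2+xY_1^2)(X_2^2+yY_2^2)=X_3^2+xyY_3^2=uX_4^2+wxyY_4^2\neq0 .
\end{equation}

\begin{lem}\label{obvious}
If $u$ or $w$ is a square in a field $F\supset K$, then $E(F)\ne\emptyset$.
\end{lem}

\begin{proof}
Take $(X_i)=(1,1,1,1/\sqrt u)$ and all $Y_i=0$, or take
$(Y_i)=(1,1,1,1/\sqrt w)$ and all $X_i=0$.
\end{proof}

Put $(a_1,a_2,a_3,a_4)=(x,y,xy,wxy/u)$. Let $N_i$ be the norm of the \'etale
algebra $K_i=K[Z]/(Z^2+a_i)$, and let $L=K_1\times\dots\times K_4$. Then $E$ is
the fibre over $(1,u)$ of
\[
\varphi=(N_1N_2/N_3,\;N_3/N_4):\ R_{L/K}\G_m\longrightarrow\G_m^2 .
\]
Over a separable closure $\varphi$ is a split surjection $\G_m^8\to\G_m^2$, since
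$N_1$ occurs only in the first component and $N_4$ only in the second. So
$T=\ker\varphi$ is a torus of dimension $6$, and $E$ is a $T$-torsor. Moreover,
with $\mu=T[2]$, the sequence of $2$-torsion subgroups
\begin{equation}\label{mu}
1\to\mu\to R_{L/K}\mu_2\to\mu_2^2\to1
\end{equation}
is exact. Its middle term is the centre of $S=R_{L/K}\mathrm{SL}_2$. Hence
$G=S/\mu$ is a connected semisimple group containing $\mu_2^2$. The class of
$(1,u)$ in $H^1(K,\mu_2^2)=(K^\times/K^{\times2})^2$ has an image
$\xi\in H^1(K,G)$ and a coboundary $\eta\in H^2(K,\mu)$.

\begin{prop}\label{groups}
For a field $F\supset K$, the following are equivalent:
\emph{(i)} $E(F)\neq\emptyset$; \emph{(ii)} $\eta_F=0$;
\emph{(iii)} $\xi_F$ is trivial.
\end{prop}

\begin{proof}
By \eqref{mu} and Kummer theory, (ii) says that $(1,u)$ lies in
$\varphi((L\otimes_KF)^\times)$ up to squares. This group already contains all
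squares, because $\varphi(\lambda,1,1,\nu^{-1})=(\lambda^2,\nu^2)$ for
$\lambda,\nu\in F^\times$. So (ii) is equivalent to (i). In the exact sequence
$H^1(F,S)\to H^1(F,G)\to H^2(F,\mu)$, the first set is trivial by Shapiro's lemma
and Hilbert's Theorem~90, and $\xi_F$ maps to $\eta_F$. So (ii) is equivalent to
(iii).
\end{proof}

\section{Local calculations}\label{local}

\subsection{Over a discretely valued field}

\begin{lem}\label{binary}
Let $v$ be a discrete valuation of a field $K$, and let $f=X^2+aY^2\neq0$ with
$a,X,Y\in K$.

\emph{(i)} If $v(a)=0$ and $v(f)$ is odd, then $-a$ is a square in $\kappa(v)$.

\emph{(ii)} If $v(a)=1$, then the unit $f/a^{v(f)}$ is a square in $\kappa(v)$.
\end{lem}

\begin{proof}
For (i), scale so that $\min(v(X),v(Y))=0$. Then $v(f)>0$, and reduction gives a
nontrivial zero of $X^2+aY^2$ over $\kappa(v)$. In (ii), the valuations of $X^2$
and $aY^2$ cannot be equal. So $f/a^{v(f)}$ has the same residue as
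$(X/a^{v(X)})^2$ or as $(Y/a^{v(Y)})^2$.
\end{proof}

\subsection{Over a regular local ring of dimension two}

Let $A$ be a regular local ring of dimension $2$, with maximal ideal $(x,y)$ and
fraction field $K$ of characteristic different from $2$. The ring $A$ is
factorial, and $A/x$ is a discrete valuation ring with uniformizer $y$. The main
theorem uses the next lemma with $c=1$.

\begin{lem}\label{parity}
Let $c$ be a unit of $A[1/xy]$. Suppose that
\[
f=c\,(X_1^2+xY_1^2)(X_2^2+yY_2^2)=X_3^2+xyY_3^2\ne0
\]
with $X_i,Y_i\in K$. Then $v_x(f)\equiv v_y(f)\pmod 2$.
\end{lem}

\begin{proof}
Let $\pi$ be a prime of $A$, not dividing $xy$, with $v_\pi(f)$ odd. By
Lemma~\ref{binary}(i), $-xy$ is a square in $\kappa(\pi)$, and so is one of
$-x$ and $-y$. As $A/\pi$ is a one-dimensional local domain, the function
$z\mapsto\length A/(\pi,z)$ extends to a homomorphism
$\ord:\kappa(\pi)^\times\to\Z$. Thus $\ord(x)+\ord(y)$ is even and one of the two
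terms is even, so both are. But $\ord(x)=\length A/(\pi,x)$ is also the valuation
of $\pi$ in $A/x$.

Write $f=x^my^ng$, where $m=v_x(f)$ and $n=v_y(f)$. Factoring $g$ into primes, we
see from the above that its image in $\kappa(x)=\Frac(A/x)$ has even valuation.
By Lemma~\ref{binary}(ii), $f/(xy)^m=y^{n-m}g$ is a square in $\kappa(x)$. Hence
$n-m$ is even.
\end{proof}

\begin{prop}\label{nopoint}
Let $u,w\in A^\times$. If $u$ is not a square in $\kappa(y)$ and $w$ is not a
square in $\kappa(x)$, then $E(K)=\emptyset$.
\end{prop}

\begin{proof}
Let $f$ be the common value in a solution of \eqref{E}. Let $v$ be $v_x$ or
$v_y$, and apply Lemma~\ref{binary}(ii) to
\[
f=X_3^2+xyY_3^2\qquad\text{and}\qquad f/u=X_4^2+(wxy/u)Y_4^2 .
\]
Taking the quotient, we find that $u^{1-v(f)}w^{v(f)}$ is a square in
$\kappa(v)$. Therefore $v_y(f)$ is odd and $v_x(f)$ is even. This contradicts
Lemma~\ref{parity}.
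\end{proof}

\section{The local-global principle fails over each of the fields}\label{failure}

From now on $R$, $\X$ and $K$ are as in \S\ref{setting}.

\subsection{Points over the henselizations}

\begin{lem}\label{hensel}
Let $v\in\Omega$. Then $v\geq0$ on $R$. If $g,h\in K^\times$ and $gh\in\m$, then
$1+g$ or $1+h$ is a square in $K_v$.
\end{lem}

\begin{proof}
The group $1+\m$ is $2$-divisible by Hensel's lemma, so $v$ vanishes on it. Hence
$v\ge0$ on $\m$. For $z\in R$ and $0\neq r\in\m$ we then have $v(rz^j)\geq0$ for
all $j\geq0$, so $v(z)\ge0$.

If $v(g)>0$ or $v(h)>0$, the second assertion is Hensel's lemma. Otherwise
$v(g)=v(h)=0$, and the prime ideal $\p=\{z\in R: v(z)>0\}$ is not $\m$. In case
(a), $\p=0$ and $v$ comes from a closed point of the generic fibre. In case (b),
$\p$ has height one, and the Krull--Akizuki theorem applies to $R_\p$. In both
cases $R/\p$ has dimension one and $\kappa(v)$ is finite over $\Frac(R/\p)$. The
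integral closure of $R/\p$ in $\kappa(v)$ is therefore a henselian discrete
valuation ring. Its maximal ideal contains the residue of $gh$, hence that of $g$
or that of $h$. So $1+g$ or $1+h$ is a nonzero square in $\kappa(v)$, and hence a
square in $K_v$.
\end{proof}

\subsection{The counterexample}

\begin{theo}\label{main}
Let $K$ be as in \S\ref{setting}, in the semi-global case or in the local case.
There exist:

\emph{(i)} a $K$-torus $T$ and a $T$-torsor $E$ such that $E(K)=\emptyset$ and
$E(K_v)\ne\emptyset$ for all $v\in\Omega$;

\emph{(ii)} a finite Galois module $\mu$, killed by $2$, and a nonzero class in
$H^2(K,\mu)$ that vanishes over $K_v$ for all $v\in\Omega$;

\emph{(iii)} a connected semisimple $K$-group $G$ and a nontrivial class in
$H^1(K,G)$ that is trivial over $K_v$ for all $v\in\Omega$.
\end{theo}

\begin{proof}
Choose $0\ne r\in\m$. After blowing up a closed point, we may assume that the
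special fibre of $\X$ contains an integral curve. Let $M$ be a regular closed
point of this curve that lies on no other component of the divisor of $r$. Let
$B$ be the local ring of $\X$ at $M$, and $\ell$ its residue field. Then $B$ has
regular parameters $s,t$ such that $r=\varepsilon t^n$, with
$\varepsilon\in B^\times$ and $n\ge1$. Set
\[
x=s/t,\qquad y=t/x,\qquad u=1+x^n,\qquad w=1+\varepsilon y^n ,
\]
and define $E$ by \eqref{E}.

Since $(u-1)(w-1)=r$, Lemmas~\ref{hensel} and~\ref{obvious} give
$E(K_v)\neq\emptyset$ for all $v\in\Omega$.

The ring $A=B[x,y]_{(x,y)}$ is obtained from $B$ by blowing up the point $(s,t)$
and then the point $(x,t)$. So it is regular with parameters $x,y$, and
$\kappa(y)=\ell(x)$ and $\kappa(x)=\ell(y)$ are rational function fields. The
polynomials $1+x^n$ and $1+\bar\varepsilon y^n$ are not squares in these fields.
Indeed, the multiplicity of each root is $1$ or a power of the characteristic,
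hence odd. Proposition~\ref{nopoint} gives $E(K)=\emptyset$.

This proves (i). Statements (ii) and (iii) follow from Proposition~\ref{groups}.
\end{proof}

\begin{ex}
Take $\X=\Spec k[[s,t]]$, or take the projective line with coordinate $s$ over a
complete discrete valuation ring with uniformizer $t$. We may choose $r=t$ and
$M=(s,t)$. Then $u=1+x$ and $w=1+t/x$, and \eqref{E} becomes \eqref{concrete}.
This covers $\C((s,t))$, $\C((t))(x)$ and, for odd $p$, the fields $\Q_p(x)$ and
$\mathbb F_p((t))(x)$.
\end{ex}

\subsection{In the language of patching}

Suppose we are in case (a), with $R$ complete. Blow up $\X$ until $u-1$ and $w-1$
define morphisms to $\mathbf P^1_R$. At any point $P$ of the special fibre one of
them vanishes, for otherwise $1/r$ would be regular at $P$. By Hensel's lemma and
Lemma~\ref{obvious}, $E$ has a point over the fraction field of the completed
local ring at $P$. By \cite[Cor.~5.9]{HHK}, a torsor with this property is trivial
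over all the fields of a suitable finite patching family. So $E$ and $\xi$ also
violate the local-global principles of patching, as in \cite[\S5.4]{CTPS}.

\section{The three-factor equation: a triangle and a descent}\label{complements}

In this section $k$ is separably closed, so $-1$ is a square in $K$. For
$a,b,c\in K^\times$, let $V$ be the variety \eqref{three}, and write $f_1,f_2,f_3$
for its three factors. For a point $z\in\X$ other than the generic point, let
$K_z$ be the fraction field of the henselized local ring at $z$. By
Lemma~\ref{hensel} and properness, each $v\in\Omega$ has a centre $z$ on $\X$,
and then $K_z\subset K_v$.

Let $\gamma\in\X^{(1)}$ be a point of codimension one. The field $\kappa(\gamma)$
is either the function field of a curve over $k$, or a henselian discretely valued
field with separably closed residue field. Hence ${}_2\Br\kappa(\gamma)=0$, and
the residue map
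$\partial_\gamma:{}_2\Br K_\gamma\to\kappa(\gamma)^\times/\kappa(\gamma)^{\times2}$
is injective.

\subsection{The triangle}

Lemma~\ref{parity} also accounts for the original examples
\cite[Cor.~5.3 and 5.7]{CTPS}. Below, $(i,j,l)$ runs over the permutations of
$(1,2,3)$.

\begin{prop}
Let $L_1,L_2,L_3$ be integral curves on $\X$, let $m_l\in L_i\cap L_j$ be closed
points, and let $\pi_1,\pi_2,\pi_3\in K^\times$. Assume that at $m_l$ the function
$\pi_l$ is a unit, while $\pi_i,\pi_j$ are regular parameters defining $L_i,L_j$.
Assume that no two of the divisors of the $\pi_i$ share a component, and that no
point lies on all three. Put $a=\pi_2\pi_3$, $b=\pi_3\pi_1$ and
$c=\pi_1\pi_2\pi_3$. Then $V(K)=\emptyset$, and $V(K_v)\ne\emptyset$ for all
$v\in\Omega$.
\end{prop}

\begin{proof}
The form $f_l$ is equivalent to $X^2+\pi_i\pi_jY^2$, and its nonzero values form
a group. Let $v_i$ be the valuation along $L_i$, and suppose given a $K$-point.
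Apply Lemma~\ref{parity} at $m_l$ to $f_l=cf_i^{-1}f_j^{-1}$, with
$x=\pi_j\pi_l$ and $y=\pi_i\pi_l$. It shows that $v_i(f_l)+v_j(f_l)$ is even. On
$L_l$ the function $\pi_i\pi_j$ has a simple zero at $m_j$, so $v_l(f_l)$ is even
by Lemma~\ref{binary}(i). Thus $v_1+v_2+v_3$ is even on each factor, whereas it
takes the value $3$ on $c$.

The local points are found much as in \cite{CTPS}. At a closed point $z$ some
$\pi_l$ is a unit, hence a square in $K_z$, and so $f_l$ represents $c$. At a point
$\gamma$ of codimension one, two of the $\pi_i$ are units, say $\pi_2$ and $\pi_3$.
Then $(a,\pi_2)=0$ in $\Br K_\gamma$, so $f_1$ represents $\pi_2$, while $f_2$
represents $\pi_3\pi_1$.
\end{proof}

\subsection{A descent}

Assume in addition that $R$ is a $k$-algebra. Like \cite[\S6]{CTPS}, we use two
general facts about Brauer groups.

\smallskip
(B1) \emph{Over $K$ or a quadratic extension of $K$, a $2$-torsion Brauer class
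that vanishes at all discrete valuations is zero.} By purity the class extends to a
regular projective model, and the Brauer group of such a model vanishes
\cite[Cor.~1.10]{CTOP}.

(B2) \emph{The sequence of residue maps
\[
{}_2\Br K\to\bigoplus_{\gamma\in\X^{(1)}}
\kappa(\gamma)^\times/\kappa(\gamma)^{\times2}
\xrightarrow{\ \rho\ }\bigoplus_{M\in\X^{(2)}}\Z/2
\]
is exact.} By the Gersten conjecture in equal characteristic \cite{BO,Pa}, it is a
complex whose homology embeds in $H^3(\X,\Z/2)$. This \'etale cohomology group is
zero by proper base change, the special fibre having dimension at most one.
\smallskip

The next statement is \cite[Th\'eor\`eme~6.1]{CTPS}, and the proof begins as it
does there. The common slot lemma then replaces the blow-ups and the local-global
principle for quadrics.

\begin{theo}
Assume that the union $D$ of the supports of the divisors of $a,b,c$ has strict
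normal crossings. Suppose there are points $P_\gamma\in V(K_\gamma)$, for
$\gamma\in\X^{(1)}$, such that the family of residues
$\partial_\gamma(f_1(P_\gamma),b)$ lies in $\ker\rho$. Then $V(K)\neq\emptyset$.
\end{theo}

\begin{proof}
By (B2) these are the residues of a class $\alpha\in{}_2\Br K$. Put
$\beta=\alpha+(c,b)$. In each $\Br K_\gamma$ we have
\[
\alpha=(f_1(P_\gamma),b)=(f_1(P_\gamma),ab),\qquad
\beta=(f_3(P_\gamma),b)=(f_3(P_\gamma),a).
\]
For $\gamma$ outside $D$, the classes $\alpha$ and $\beta$ have the same residue.
It lies in each of $\{1,a\}$, $\{1,b\}$ and $\{1,ab\}$, so it is trivial.

Let $\theta=\alpha$ and $d\in\{b,ab\}$, or let $\theta=\beta$ and $d\in\{a,b\}$.
We claim that $K(\sqrt d)$ splits $\theta$. Each $K_\gamma(\sqrt d)$ does. So by
(B1) it suffices to treat $K_M(\sqrt d)$ for a closed point $M$. Choose regular
parameters $x,y$ at $M$ such that $D$ lies locally in $xy=0$. As (B2) is a complex,
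the residues of $\theta$ along $x=0$ and $y=0$ have the same order $e\in\Z/2$ at
$M$. Then $\theta-e\,(x,y)$ is unramified on the henselized local ring at $M$.
That ring is regular and strictly henselian, so $\theta=e\,(x,y)$ in $\Br K_M$ by
purity. If $d$ is a unit at $M$ times a square, the residue of $\theta$ along
$x=0$ is trivial or the class of this unit, so $e=0$. Otherwise $d$ equals $x$,
$y$ or $xy$ up to a square of $K_M$, and $\sqrt d$ splits $(x,y)$. This proves the
claim.

By the claim and the common slot lemma \cite[III.4.13]{Lam}, there are
$g_1,g_3\in K^\times$ with
\[
\alpha=(g_1,b)=(g_1,ab),\qquad \beta=(g_3,a)=(g_3,b).
\]
Put $g_2=c/(g_1g_3)$. Then $(g_1,a)=0$, $(g_3,ab)=0$ and
$(g_2,b)=(c,b)+\alpha+\beta=0$. So each $g_i$ is a value of $f_i$ over $K$, and
$g_1g_2g_3=c$.
\end{proof}

\end{document}
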